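# The Quark Content of $f_0(1370)$ without Assumptions on $W$-Annihilation

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that charm decays fix the flavor-octet content $z$ of $f_0(1370)$, whatever the size and phase of $W$-annihilation. If the production and decay vertices respect $U$-spin, then $z=\frac23(1-r)(R_d-R_s)/R_*$. Here $R_d$ and $R_s$ are the $f_0(1370)$ residues in $D^+,D_s^+\to\pi^-\pi^+\pi^+$, $R_*$ is the $\bar K_0^*(1430)$ residue in $D^+\to K^-\pi^+\pi^+$, and $r$ is the ratio of the $K^+K^-$ and $\pi^+\pi^-$ couplings. The relation allows overlapping resonances and arbitrary glueball mixing. The relative phase of $R_d$ and $R_s$ is obtained from $\rho$–$\omega$ interference. The same interference tests the symmetry of the annihilation amplitudes: LHCb data give $1.04\pm0.22$ for a ratio predicted to be one. With the E791 residues, and the sign of $r$ expected from the OZI rule, the $n\bar n$–$s\bar s$ mixing angle is $\theta=+(19\pm6\,^{+13}_{-8})^\circ$. The second error is an estimate of symmetry breaking.

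## I. Introduction

The scalar mesons above 1 GeV are commonly grouped into a nonet containing $a_0(1450)$ and $K_0^*(1430)$. Its two isoscalar places are contested by $f_0(1370)$, $f_0(1500)$ and $f_0(1710)$, which may share a glueball among them (see [1] for recent reviews). Even the lightest of the three has no agreed flavor content. It has been described as $n\bar n\equiv(u\bar u+d\bar d)/\sqrt2$ with some glue and almost no $s\bar s$ [2], as nearly an SU(3) singlet [3,4], and as an octet [5].

Write its quark component as $n\bar n\cos\theta+s\bar s\sin\theta$. From a coupled-channel analysis of two-meson decays, Klempt and Sarantsev [4] obtain, in this convention, $\theta=(26\pm12)^\circ$ when glue is allowed. Their fit without glue gives $(34\pm8)^\circ$, with $\chi^2=19$ for five degrees of freedom.

Charm decays offer another probe, because external $W$-emission leaves a $d\bar d$ pair in $D^+$ decay and an $s\bar s$ pair in $D_s^+$ decay. Cheng [6] compared $D^+\to f_0(1370)\pi^+$ with $D_s^+\to f_0(1370)\pi^+$ in the quark-diagram approach. Setting $W$-annihilation and internal $W$-emission to zero, he found $\theta=\pm(17.5^{+6.5}_{-5.9})^\circ$, and he argued that this is an upper limit on $|\theta|$. A later study of decays to a scalar and a pseudoscalar found annihilation to be about half as large as external emission [7]. An effect of that size could account for the whole $D_s^+$ signal.

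In this work we eliminate the annihilation amplitude. Section II derives a formula for the octet content that needs no factorization, no OZI rule and no absolute branching fraction of $f_0(1370)$. Section III determines the one phase in it that no single Dalitz plot can supply. Section IV gives the numerical results.

Several of the tools are standard. Flavor triangles and $U$-spin sum rules for charm decays are developed in [8,9], and the SU(3) analysis of scalar decay couplings in [4,10]. The use of $\rho$–$\omega$ interference as a phase analyzer is old [11], and Dalitz-plot phases were compared with flavor symmetry in [12]. To our knowledge, the residue formula (11) and the matching of the $D^+$ and $D_s^+$ Dalitz plots through Eq. (16) are new.

## II. Octet content of $f_0(1370)$

We allow a glueball component $G$ in the wave function,

$$f_0(1370)=\cos\phi_G\,(n\bar n\cos\theta+s\bar s\sin\theta)+G\sin\phi_G .\tag{1}$$

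The coefficient of $d\bar d$ is $\alpha_n=\cos\phi_G\cos\theta/\sqrt2$, and that of $s\bar s$ is $\alpha_s=\cos\phi_G\sin\theta$. The projection on $f_8=(u\bar u+d\bar d-2s\bar s)/\sqrt6$ is

$$v_8=\sqrt{\tfrac23}\,(\alpha_n-\alpha_s)=\cos\phi_G\,\sin(\theta_0-\theta),\qquad \theta_0=35.3^\circ .\tag{2}$$

Let $a_d$, $a_s$ and $a_*$ be the amplitudes for $D^+\to f_0\pi^+$, $D_s^+\to f_0\pi^+$ and $D^+\to\bar K_0^{*0}\pi^+$. The CKM factor $\lambda$ is removed from each. It is $V_{cd}^*V_{ud}$ for the first and $V_{cs}^*V_{ud}$ for the other two. In terms of quark diagrams (see [7]),

$$a_d=\alpha_nT+(\alpha_n-\alpha_s)C'+W,\qquad a_s=\alpha_sT+W,\qquad a_*=T+C' .\tag{3}$$

Here $T$ and $C'$ denote external and internal $W$-emission. The term $W$ collects annihilation, hairpin graphs and glue production.

The first two modes alone cannot bound $\theta$. Even for $C'=0$ one has

$$\left|\frac{a_s}{a_d}\right|=\left|\frac{\sqrt2\tan\theta+y}{1+y}\right|,\qquad y=\frac{W}{\alpha_nT}.\tag{4}$$

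The value 0.45 used for this ratio in [6] is reproduced equally well by $(y,\theta)=(-0.39,25^\circ)$, $(-0.31,0^\circ)$ and $(0.39,-36^\circ)$. However, $W$ cancels in the difference $a_d-a_s=(\alpha_n-\alpha_s)a_*$.

We now derive this cancellation without diagrams, in a form suited to broad resonances. We assume the following.

1. The three-body amplitudes have the isobar form: a production vertex, a propagator matrix and a decay vertex. Any background regular at the poles may be added.
2. The isoscalar states that mix are $f_8$, the octet partner of $K_0^*(1430)$, and any number of flavor singlets.
3. The vertices respect $U$-spin. The propagator matrix, and hence the masses, widths and mixing, may break it by any amount.

Up to a relative CKM correction below $10^{-3}$, the relevant weak Hamiltonian is

$$H=V_{cs}^*V_{ud}\,O_{sd}+V_{cd}^*V_{ud}\,(O_{dd}-O_{ss}),$$

where $O_{ij}$ has the flavor structure $(\bar q_ic)(\bar uq_j)$ and includes both color contractions. The generator $Q=\int d^3x\,d^\dagger s$ takes an $s$ quark to $d$, and a $\bar d$ antiquark to $-\bar s$. Therefore

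$$[Q,O_{sd}]=O_{dd}-O_{ss},\qquad Q|D^+\rangle=-|D_s^+\rangle,\qquad Q^\dagger|\pi^+\rangle=0 .$$

Taking the commutator between $\langle X\pi^+|$ and $|D^+\rangle$ gives, for any neutral nonstrange state $X$,

$$a_d(X)-a_s(X)=\langle (Q^\dagger X)\,\pi^+|O_{sd}|D^+\rangle .\tag{5}$$

Now $Q^\dagger$ annihilates every singlet, while $Q^\dagger|f_8\rangle=\sqrt{3/2}\,|\bar K_0^{*0}\rangle$. For the basis states $n$ of assumption 2, Eq. (5) thus reads

$$a_{d,n}-a_{s,n}=\sqrt{\tfrac32}\;a_*\,\delta_{n8}.\tag{6}$$

The strong vertex $V$ obeys a relation of the same form. It commutes with $Q^\dagger$, and $Q|\pi^+K^-\rangle=|\pi^+\pi^-\rangle-|K^+K^-\rangle$. The equation $\langle\pi^+K^-|[Q^\dagger,V]|n\rangle=0$ then gives

$$g^{\pi\pi}_n-g^{KK}_n=\sqrt{\tfrac32}\;g_*\,\delta_{n8}.\tag{7}$$

The couplings on the left are to $\pi^+\pi^-$ and $K^+K^-$, and $g_*$ is the coupling for $\bar K_0^{*0}\to K^-\pi^+$.

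For parent $q=d,s$ and meson pair $h$, the resonant isoscalar $S$-wave is $S_q^h(s)=\sum_{mn}g^h_m\,\mathcal G_{mn}(s)\,a_{q,n}$. Equations (6) and (7) project out a single element of the propagator matrix:

$$S_d^{\pi\pi}-S_s^{\pi\pi}-S_d^{KK}+S_s^{KK}=\tfrac32\,g_*a_*\,\mathcal G_{88}(s).\tag{8}$$

Time reversal makes $\mathcal G$ symmetric. Near a nondegenerate pole $s_f$ it therefore factorizes as $\mathcal G_{mn}\simeq v_mv_n/(s_f-s)$, however strongly the resonances overlap. We normalize the octet field so that the $K_0^*$ propagator has unit residue. With $g_f^h=\sum_nv_ng_n^h$, the residues in the three charm decays are

$$R_q=g_f^{\pi\pi}\sum_nv_na_{q,n},\qquad R_*=g_*a_* .\tag{9}$$

Define $\Delta=(R_d-R_s)/R_*$ and $r=g_f^{KK}/g_f^{\pi\pi}$. Contracting Eqs. (6) and (7) with $v_n$ yields

$$\Delta=\sqrt{\tfrac32}\,v_8\,\frac{g_f^{\pi\pi}}{g_*},\qquad (1-r)\,\frac{g_f^{\pi\pi}}{g_*}=\sqrt{\tfrac32}\,v_8 .\tag{10}$$

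Multiplying the first equation by $1-r$ and using the second removes the poorly known $\pi\pi$ coupling:

$$\boxed{\;z\equiv v_8^2=\frac23\,(1-r)\,\frac{R_d-R_s}{R_*}\;}\tag{11}$$

This is the main result, and it is exact under assumptions 1–3. In general $z$ is the complex residue of $\mathcal G_{88}$. For real mixing it is the octet probability, and Eq. (2) converts it into $\theta$.

Three limiting cases check the normalization. A singlet has $\Delta=0$ and $r=1$, so $z=0$. An octet has $\Delta=1$ and $r=-\frac12$, so $z=1$. An $n\bar n$ state obeying the OZI rule has $\Delta=1$ and $r=\frac12$, so $z=\frac13$.

Flavor symmetry of the vertices cannot give more than this, in two respects.

First, the singlet components of $v$ enter any residue of the state only through sums such as $\sum_{n\ne8}v_na_{q,n}$, and the singlet vertices are free parameters. Replacing one nonzero singlet part of $v$ by another can always be compensated by changing these vertices. Hence $v_8$ is the only mixing parameter that the residues determine.

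Second, consider adding $\epsilon_n$ times the corresponding $f_8$ vertex to every vertex of singlet $n$. This is an allowed first-order symmetry breaking, because the quark mass term transforms like $f_8$. Its effect on every residue is the same as the shift $v_8\to v_8+\sum_{n\neq8}\epsilon_nv_n$. No other combination of residues can therefore give $v_8$ free of first-order breaking. We estimate the size of that breaking from data.

## III. $D^+_{(s)}\to(\rho^0,\omega)\pi^+$ and the relative phase

Equation (11) requires $\arg(R_d/R_s)$. The $D^+$ and $D_s^+$ amplitudes do not interfere, and each Dalitz fit has an arbitrary overall phase. The two fits can nevertheless be matched through a state that $Q^\dagger$ annihilates.

With $\rho^0=(u\bar u-d\bar d)/\sqrt2$ and $\omega=\omega_8\sin\theta_V+\omega_1\cos\theta_V$, one has

$$Q^\dagger|\rho^0\rangle=-\tfrac{1}{\sqrt2}|\bar K^{*0}\rangle,\qquad Q^\dagger|\omega\rangle=\tfrac{\kappa}{\sqrt2}|\bar K^{*0}\rangle,\qquad\kappa=\sqrt3\sin\theta_V .$$

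We take $\kappa=1.05\pm0.05$, which covers the range from ideal mixing to $\theta_V=39^\circ$. For $U=\omega+\kappa\rho^0$, Eq. (5) becomes

$$a_d(U)=a_s(U).\tag{12}$$

For ideal mixing $U$ is a pure $u\bar u$ state, to which neither emission diagram contributes. The modulus of Eq. (12) thus tests the equality of the annihilation amplitudes. Its phase matches the two Dalitz plots.

Both sides can be measured in the three-pion final state. To first order in isospin violation, the $P$-wave is proportional to

$$a(\rho)\,T_\rho\,(1+\Pi BT_\omega),\qquad B=\frac{a(\omega)}{a(\rho)},\qquad T_V=\frac1{s_V-s},\tag{13}$$

where $s_V=m_V^2-im_V\Gamma_V$. LHCb [13] fitted this form to $D^+$ decay with $\Pi=3.35\times10^{-3}\,{\rm GeV}^2$, and found $|B_d|=0.52\pm0.05$ and $\arg B_d=(158.8\pm3.4)^\circ$.

For a photon source $B=\frac13$, and Eq. (13) then reproduces the sign and size of the mixing term in the pion form factor [14]. So the sign convention of [13] agrees with ours. We assign errors of 10% and $5^\circ$ to the modulus and phase of $\Pi$.

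For $D_s^+$ decay we use the fit of [15], which has the form $c_\rho T_\rho+c_\omega T_\omega$. Partial fractions in Eq. (13) give

$$c_\rho=a(\rho)(1-\varepsilon B),\qquad c_\omega=a(\rho)\,\varepsilon B,\qquad \varepsilon=\frac{\Pi}{s_\rho-s_\omega}=0.031\,e^{i96^\circ}.\tag{14}$$

It follows that

$$a(U)=c_\rho\,(\kappa+\beta),\qquad \beta=\frac{B(1+\kappa\varepsilon)}{1-\varepsilon B}=\Big(\kappa+\frac1\varepsilon\Big)\frac{c_\omega}{c_\rho}.\tag{15}$$

Equation (12) therefore becomes

$$\frac{c_{\rho,d}}{c_{\rho,s}}=\frac{\kappa+\beta_s}{\kappa+\beta_d}.\tag{16}$$

Each $\beta$ is measured within a single Dalitz plot, and there is no discrete ambiguity.

**Table I.** LHCb fit fractions and phases [13,15], with errors added in quadrature. The two analyses use the same angular factors.

| | $D^+$ fraction (%) | $D^+$ phase | $D_s^+$ fraction (%) | $D_s^+$ phase |
|---|---|---|---|---|
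| $\rho^0\pi^+$ | $26.0\pm1.7$ | $0$ | $1.038\pm0.156$ | $(79.4\pm9.1)^\circ$ |
| $\omega\pi^+$ | $0.103\pm0.016$ | $(-103.3\pm3.4)^\circ$ | $0.360\pm0.041$ | $(-109.9\pm2.4)^\circ$ |
| $f_2(1270)\pi^+$ | $13.8$ | $(-100.9\pm2.2)^\circ$ | $13.7$ | $0$ |

From $B_d$ we get $\beta_d=0.52\,e^{i160^\circ}$. Since $\rho$ and $\omega$ have the same spin and nearly the same mass, the factor converting $|c_\omega/c_\rho|^2$ into a ratio of fit fractions is nearly independent of the parent. Table I then gives $\beta_s/\beta_d=9.36\,e^{-i86^\circ}$, so that $\beta_s=4.87\,e^{i74^\circ}$. Equation (16) predicts

$$\frac{c_{\rho,d}}{c_{\rho,s}}=\frac{5.26\,e^{i62.9^\circ}}{0.589\,e^{i17.6^\circ}}=8.93\,e^{i45.3^\circ}.\tag{17}$$

The modulus can be checked against the absolute rates, which have not been used so far. We take from [16]

$$\mathcal B(D^+\to\pi^-\pi^+\pi^+)=(3.27\pm0.18)\times10^{-3},\qquad \mathcal B(D_s^+\to\pi^-\pi^+\pi^+)=(1.08\pm0.04)\%,$$

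together with $\tau_{D^+}=1033$ fs, $\tau_{D_s^+}=504$ fs and $|V_{cd}/V_{cs}|=0.231$. The rate is proportional to $|\lambda c_\rho|^2p^3$, with c.m. momenta $p=767$ and 825 MeV. This gives $|c_{\rho,d}/c_{\rho,s}|=9.29$, and hence

$$\left|\frac{a_d(U)}{a_s(U)}\right|=\frac{9.29}{8.93}=1.04\pm0.22 .\tag{18}$$

The error comes mainly from $|\Pi|$, $\kappa$ and $|B_d|$. The two $\rho^0\pi^+$ amplitudes differ by a factor of nine, yet the combination protected by $U$-spin is the same for both parents within errors.

It is convenient to transfer the phase to $f_2(1270)$, which is prominent in both Dalitz plots:

$$\Phi\equiv\arg\frac{a_d(f_2)}{a_s(f_2)}=45.3^\circ-100.9^\circ+79.4^\circ=(24\pm10)^\circ .\tag{19}$$

The errors are propagated with $\delta\ln(\kappa+\beta)=(\delta\kappa+\delta\beta)/(\kappa+\beta)$. The phase of $\Pi$ contributes $8^\circ$. The error on the $\rho$ phase in $D_s^+$ decay nearly cancels, because $|\beta_s|\gg\kappa$.

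With these phases, Eq. (5) can be tested on mesons of known flavor content, as shown in Table II. There $a_*$ refers to $\bar K^0$, $\bar K^{*0}$ or $\bar K_2^{*0}$. The rates are taken proportional to $|\lambda a|^2$ times $p/m_D^2$, $p^3$ and $m_D^2p^5/m_T^4$ for spin 0, 1 and 2.

**Table II.** Tests of Eq. (5). We use Table I, the E791 fractions 12.3% and 0.5% for $\bar K^{*0}$ and $\bar K_2^{*0}$ in $D^+\to K^-\pi^+\pi^+$ [17], and $v_8=\sin29^\circ$ for $f_2$. Other inputs are from [16].

| $X$ | $\lvert a_d/a_*\rvert$ | $\lvert a_s/a_*\rvert$ | phase | $\lvert(a_d-a_s)/a_*\rvert$ | predicted |
|---|---|---|---|---|---|
| $\pi^0$ | 0.85 | 0 | – | 0.85 | 0.71 |
| $\rho^0$ | 0.86 | 0.09 | $45^\circ$ | 0.80 | 0.71 |
| $f_2(1270)$ | 1.28 | 0.51 | $24^\circ$ | 0.84 | 0.59 |

The mismatches are 17%, 10% and 19% of $|a_d|$. The last rises to 33% with the smaller $\bar K_2^{*0}$ rate listed in [16]. We shall therefore let each symmetry relation fail by 30% of the larger term on its left side. This allowance is an empirical estimate and not a bound.

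## IV. The mixing angle and finite width effects

E791 analyzed all three scalar modes [17]. Its results are given in Table III, where we use $\mathcal B(D^+\to K^-\pi^+\pi^+)=(9.38\pm0.16)\%$ [16].

**Table III.** E791 inputs. Masses, widths and momenta are in MeV. The momenta $p$ and $p'$ refer to the production and the decay of the scalar.

| | $D^+\to f_0\pi^+$ | $D_s^+\to f_0\pi^+$ | $D^+\to\bar K_0^{*0}\pi^+$ |
|---|---|---|---|
| fraction (%) | $2.3\pm1.7$ | $32.4\pm7.9$ | $12.5\pm1.5$ |
| product branching fraction | $(7.5\pm5.6)\times10^{-5}$ | $(3.5\pm0.9)\times10^{-3}$ | $(1.17\pm0.14)\%$ |
| phase relative to $f_2\pi^+$ | $(48\pm20)^\circ$ | $(65\pm45)^\circ$ | – |
| $m,\ \Gamma$ | $1434,\ 172\pm33$ | $1434,\ 172\pm33$ | $1459,\ 175\pm17$ |
| $p,\ p'$ | $364,\ 703$ | $445,\ 703$ | $343,\ 638$ |

Later data, compiled in [7], agree with these rates. The average for the first mode is $(8\pm4)\times10^{-5}$. For the second, the BESIII $\pi^0\pi^0$ measurement and isospin imply $(2.6\pm0.4)\times10^{-3}$.

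We do not use the $K^+K^-\pi^+$ signal of $6.2\times10^{-4}$ employed in [6]. If it were all $f_0(1370)$, this resonance would supply more than half of $D^+\to\pi^-\pi^+\pi^+$, contrary to Table III. That final state also receives $a_0(1450)$, which cannot decay to $\pi^+\pi^-$.

Each mode in Table III has two identical pions, so its amplitude is $\lambda R\,[T(s_{12})+T(s_{13})]$ with $T(s)=1/(m^2-s-im\Gamma)$. Integration over the Dalitz plot gives

$$\frac{\mathcal B}{\tau}=\frac{|\lambda R|^2\,pp'}{64\pi^2m_D^2m^2\Gamma}\;\eta,\qquad \eta=\frac{m^2\Gamma}{8\pi m_Dpp'}\int ds_{12}\,ds_{13}\,|T(s_{12})+T(s_{13})|^2 .\tag{20}$$

The factor $\eta$ tends to one for a narrow resonance. It contains the finite width effect stressed in [6], together with Bose interference.

Only ratios of the $\eta$'s enter Eq. (11). The fitted masses and widths nearly coincide, and a coarse integration by hand gives $\eta\approx1.1$ for both three-pion modes. We set all three equal. We assign an extra 20% error to $R_*$, because the $K^-\pi^+\pi^+$ fit also includes Gaussian form factors. Then

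$$|R_d/R_*|=0.31\pm0.12,\qquad |R_s/R_*|=0.67\pm0.08,\tag{21}$$

with a common normalization error of 24% in addition. From Eq. (19) and Table III,

$$\arg(R_d/R_s)=\Phi+48^\circ-65^\circ=(7\pm50)^\circ .\tag{22}$$

The two residues are aligned within errors, and so they partly cancel:

$$|\Delta|=0.36^{+0.26}_{-0.17}\pm0.20 .\tag{23}$$

Here and below, the first error comes from the inputs and the second from the 30% allowance. We vary one quantity at a time and add the shifts in quadrature, neglecting correlations.

For $r$ we take the same input as [6], namely the WA102 ratio $\Gamma(K\bar K)/\Gamma(\pi\pi)=0.46\pm0.19$ [18]. This ratio equals $\frac43|r|^2p'_K/p'_\pi$, with $p'_K=518$ MeV. Thus $|r|=0.68\pm0.14$. The couplings quoted in [4] give $0.62\pm0.14$.

For any phase of $r$, Eq. (11) implies

$$\tfrac23|\Delta|(1-|r|)\le|z|\le\tfrac23|\Delta|(1+|r|).\tag{24}$$

At central values this is $0.08\le|z|\le0.41$, so the state is mostly a flavor singlet. The upper end has errors of $+0.30$ and $+0.24$. A pure octet requires $\Delta=1$, which is about two combined errors away from Eq. (23).

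For real mixing and real couplings, only the two ends of Eq. (24) survive. They can be distinguished by the singlet part $g_1$ of the two-meson coupling. The octet couples to $\pi^+\pi^-$ and $K^+K^-$ in the ratio $2:-1$, so $g_1=g_f^{\pi\pi}(1+2r)/3$. Equation (10) gives $(g_f^{\pi\pi}/g_*)^2=\Delta/(1-r)$. For a $q\bar q$ state with singlet amplitude $v_1$, the OZI rule predicts $g_1=2v_1g_*/\sqrt3$.

At $r=+0.68$, $|g_1|$ is 76% of the OZI value. At $r=-0.68$ it is 6%, so the dominant component of the state would have to decouple almost completely from two pseudoscalars. We adopt $r>0$ and the OZI sign of $g_1$. This is our only use of the OZI rule.

Since $r<1$, Eq. (10) then requires $v_8v_1>0$, that is, $\theta<\theta_0$. We obtain $z=0.08^{+0.07}_{-0.05}$ from the input errors and, for $\phi_G=0$,

$$\theta=+\left(19\pm6\,^{+13}_{-8}\right)^\circ .\tag{25}$$

The central value corresponds to an $s\bar s$ probability of 11%. A glue probability as large as 25% lowers $\theta$ by less than $3^\circ$.

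The sign of $\theta$ does not depend on Eq. (22). For any relative phase, the central values in Eq. (21) give $|\Delta|\le0.98$, and hence $\theta\ge8^\circ$. The solution $\theta=-17.5^\circ$ of [6] would need $|\Delta|\approx3$.

## V. Discussion and Conclusion

The difference of the $D^+\to f_0\pi^+$ and $D_s^+\to f_0\pi^+$ amplitudes contains no $W$-annihilation, and $D^+\to\bar K_0^{*0}\pi^+$ supplies its normalization. Together with the matching relation for the decay vertex, this gives Eq. (11). Compared with [6], annihilation, internal $W$-emission and glue are now arbitrary, and the resonances may be broad and overlapping. In exchange, we apply $U$-spin to the strong vertex as well, and we identify $K_0^*(1430)$ as the octet partner.

Equation (25) agrees with the result $(26\pm12)^\circ$ of [4] and has half its experimental error. Symmetry breaking, for which neither [4] nor [6] quotes an error, is the larger uncertainty here. Once it is included, neither a pure $n\bar n$ state nor a pure singlet is excluded.

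The numerical value has three further limitations, none of which affects the derivation of Eqs. (11) and (16).

First, the residues come from Breit–Wigner fits with a weak $D^+$ signal, and $|r|$ comes from a different reaction. The structure that E791 calls $f_0(1370)$ may be partly or largely $f_0(1500)$ [19]. We have kept the identification made in [6,17].

Second, the sign of $r$ has been argued for and not measured. The opposite sign would give $\theta\approx-4^\circ$ for a mostly $n\bar n$ state.

Third, the solution with $r>0$ prefers a large two-meson width. With $\mathcal B(K_0^*\to K\pi)=0.93$, the central values in Eq. (10) imply $\Gamma(\pi\pi)+\Gamma(K\bar K)\approx310$ MeV, which exceeds the E791 total width. Lowering $|\Delta|$ to 0.20, within its experimental error, removes the excess and moves $\theta$ to $23^\circ$. The solution with $r<0$ gives $\Gamma(\pi\pi)\approx40$ MeV, so a reliable $\pi\pi$ width would help to decide between the two.

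LHCb has measured both three-pion $S$-waves point by point, in the same fits that give Table I [13,15]. Equation (19) puts these two amplitudes on a common phase. A joint pole analysis of them, which we have not attempted, would give $R_d-R_s$ separately for $f_0(1370)$ and $f_0(1500)$. Equation (11) would then give the octet content of each.

## References

[1] J. J. Dudek, arXiv:2608.16784; C. Chevalier and V. Mathieu, arXiv:2609.16790.

[2] F. E. Close and Q. Zhao, Phys. Rev. D **71**, 094022 (2005).

[3] H.-Y. Cheng, C.-K. Chua and K.-F. Liu, Phys. Rev. D **74**, 094005 (2006); **92**, 094006 (2015).

[4] E. Klempt and A. V. Sarantsev, arXiv:2112.04348. Their angle is $\varphi^s_1=90^\circ-\theta$.

[5] M. Albaladejo and J. A. Oller, Phys. Rev. Lett. **101**, 252002 (2008).

[6] H.-Y. Cheng, "Comments on the Quark Content of the Scalar Meson $f_0(1370)$," arXiv:hep-ph/0212361.

[7] H.-Y. Cheng, C.-W. Chiang and Z.-Q. Zhang, arXiv:2201.00460; see also H.-Y. Cheng and C.-W. Chiang, arXiv:1002.2466.

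[8] J. L. Rosner, Phys. Rev. D **60**, 114026 (1999); Y. Grossman and D. J. Robinson, JHEP **04** (2013) 067.

[9] M. Gavrilova, Y. Grossman and S. Schacht, JHEP **08** (2022) 278; M. Gavrilova, Y. Grossman, G. Papiri and S. Schacht, arXiv:2602.22320.

[10] C. Amsler and F. E. Close, Phys. Rev. D **53**, 295 (1996).

[11] A. S. Goldhaber, G. C. Fox and C. Quigg, Phys. Lett. B **30**, 249 (1969); S. Gardner, H. B. O'Connell and A. W. Thomas, Phys. Rev. Lett. **80**, 1834 (1998).

[12] B. Bhattacharya and J. L. Rosner, Phys. Rev. D **82**, 074025 (2010).

[13] LHCb Collaboration, R. Aaij et al., JHEP **06** (2023) 044, arXiv:2208.03300.

[14] G. Colangelo, M. Hoferichter, B. Kubis and P. Stoffer, JHEP **10** (2022) 032.

[15] LHCb Collaboration, R. Aaij et al., JHEP **07** (2023) 204, arXiv:2209.09840.

[16] Particle Data Group, R. L. Workman et al., Prog. Theor. Exp. Phys. **2022**, 083C01.

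[17] E791 Collaboration, E. M. Aitala et al., Phys. Rev. Lett. **86**, 765 (2001); **86**, 770 (2001); **89**, 121801 (2002). The fits are collected in I. Bediaga, arXiv:hep-ex/0208039. For $D^+$ we use those that include $\sigma(500)$ and $\kappa$.

[18] WA102 Collaboration, D. Barberis et al., Phys. Lett. B **462**, 462 (1999).

[19] E. Klempt, M. Matveev and A. V. Sarantsev, arXiv:0803.1941.
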